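\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
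\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Kx}{\mathbf{K}_{\mathbf{xx}}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Mod}{\bmod\Lambda}
\newcommand{\RIF}{R_{\mathrm{IF}}}
\newcommand{\RSIF}{R_{\mathrm{SIF}}}
\newcommand{\Rb}{R^{\mathrm{BT}}_{\mathrm{bench}}}
\newcommand{\Rs}{R^{\mathrm{BT}}_{\mathrm{sym}}}

\begin{document}

\title{The Exact Rate of Integer-Forcing Source Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In integer-forcing (IF) source coding, $K$ correlated Gaussian sources are quantized with one good fine lattice and reduced modulo one coarse lattice. Ordentlich and Erez gave a sufficient rate in terms of the largest successive minimum of a $K$-dimensional lattice. We determine the rate that these encoders actually need, for every covariance matrix and every distortion. It is given by the densest sublattice of the dual lattice. It is attained by codebooks that do not depend on the source, and below it every decoder fails with probability tending to one. The largest saving over IF, and over successive IF, is $\frac12\log K+O(1)$ bits per encoder. The exact rate equals the Berger--Tung benchmark precisely when the lattice is stable up to scaling, and can otherwise be arbitrarily far above the symmetric Berger--Tung rate. We then remove this gap too. If the $k$th encoder delays its input by $k$ samples, a single codebook approaches the symmetric Berger--Tung rate for every source, with a decoder that treats one encoder at a time. A one-shot version is also analyzed.
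\end{abstract}

\section{Introduction}

In distributed lossy compression, several encoders observe correlated sources and describe them, without cooperating, to a common decoder. For Gaussian sources and quadratic distortion the standard scheme is that of Berger and Tung~\cite{berger,tung}, which is optimal for two encoders~\cite{wtv}. The corner points of its rate region can be reached by successive Wyner--Ziv coding, with lattices~\cite{zse} or with polar codes~\cite{sener}, but these points require unequal rates.

Integer-forcing (IF) source coding, introduced by Ordentlich and Erez~\cite{oe}, is a symmetric alternative. Every encoder uses the same nested lattice codebook, and the decoder undoes the modulo reduction on $K$ integer combinations of the quantized signals. The main theorem of~\cite{oe} gives an achievable rate $\RIF(d)$ at distortion $d$. Predicting each combination from the earlier ones lowers the rate to $\RSIF(d)$; see He and Nazer~\cite{hn}. Both rates can exceed the Berger--Tung benchmark by an arbitrary amount. Domanovitz and Erez~\cite{de} bounded the gap for randomly rotated sources, and for all sources after space-time precoding, but such precoding requires the encoders to cooperate. These results leave open how much of the loss is due to the decoder and how much is inherent in the encoders.

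This paper answers that question. We find a rate $R^\star(d)\le\RSIF(d)$ that is both sufficient and necessary for the unchanged encoders of~\cite{oe} (Theorem~\ref{thm:exact}). The improvement can be as large as $\frac12\log K+O(1)$ bits per encoder, and no larger (Theorem~\ref{thm:compare}). The decoder performs one nearest neighbor search in dimension $Kn$, where $n$ is the block length, in place of $K$ searches in dimension $n$.

The converse shows that no decoder brings these encoders to the Berger--Tung rate for all sources. The obstruction disappears, however, once the encoders are offset by one sample each. With this change, one codebook approaches the symmetric Berger--Tung rate for all covariance matrices, using the same number of lattice searches as the IF decoder and in the same dimension (Theorem~\ref{thm:stag}).

The closest work on the achievability side is that of Lim, Feng, Pastore, Nazer and Gastpar~\cite{lim,pastore,pastoreCF}. They derive inner bounds for nested linear codes with joint typicality encoding and simultaneous decoding, including for Gaussian sources. The idea of sorting competing codeword tuples by their linear dependencies comes from that line of work, and we do not claim it, or the resulting form of the inner bound, as new. Theorem~\ref{thm:exact} establishes the rate for dithered lattice encoders with source-independent codebooks, and supplies the matching converse. Unwrapping of Gaussian vectors reduced modulo a scalar lattice was studied by Romanov and Ordentlich~\cite{ro}. Theorem~\ref{thm:stag} draws on deliberate asynchronism in multiple access~\cite{fk}, on zigzag decoding~\cite{gk}, and on the seeded decoding wave that gives spatially coupled codes their universality~\cite{ypn}.

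Section~\ref{sec:problem} states the problem and Section~\ref{sec:prelim} collects the tools. The exact rate is derived in Section~\ref{sec:exact}, and offset encoders are treated in Section~\ref{sec:stag}. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:oneshot} the one-shot scheme.

\textit{Notation.} Rows of a signal matrix correspond to encoders and columns to time. We write $|\cdot|$ for the absolute value of a determinant or the size of a set, $\|\cdot\|$ for the Euclidean (Frobenius) norm, and $\preceq$ for the positive semidefinite order. The principal submatrix of $\Sig$ on a set $S$ is $\Sig_S$, with $|\Sig_\emptyset|=1$. The set of $r\times n$ matrices with rows in a lattice $\Lambda$ is $\Lambda^r$. A sequence is \emph{exponentially small} if it is at most $2^{-cn}$ for some $c>0$ and all large $n$. Logarithms are binary.

\section{Problem Statement}
\label{sec:problem}

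The source $\bX\in\RR^{K\times n}$ has i.i.d.\ $\mathcal N(\mathbf 0,\Kx)$ columns, and encoder $k$ observes its $k$th row $\bx_k$. The decoder knows $\Kx$, which may be singular. For a distortion $d>0$ put
\[
\Sig\triangleq\bI+\tfrac1d\Kx .
\]
The encoders share nested lattices $\Lambda\subseteq\Lambda_f\subset\RR^n$, of rate $\frac1n\log(\Vol(\Lambda)/\Vol(\Lambda_f))$. The second moment $\sigma^2(\Lambda_f)$, which is $\frac1n\EE\|\bu\|^2$ for $\bu$ uniform on the Voronoi region $\mathcal V_f$, equals $d$. Encoder $k$ sends $[Q_{\Lambda_f}(\bx_k+\bd_k)]\Mod$. Here $Q_{\Lambda_f}$ is the nearest neighbor quantizer, and the dithers $\bd_k$ are independent, uniform on $\mathcal V_f$ and known to the decoder.

Let $\bY$ have rows $\by_k=Q_{\Lambda_f}(\bx_k+\bd_k)-\bd_k$. By the basic property of dithered quantization~\cite{zamir}, $\bY=\bX+\bU$, where the rows of $\bU$ are uniform on $\mathcal V_f$ and independent of each other and of $\bX$. Since $\bd_k=[-\by_k]\bmod\Lambda_f$, knowing the messages and the dithers is the same as knowing
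\[
\tilde\bY\triangleq[\bY]\Mod ,
\]
where each row is reduced separately. A decoder is any measurable map $\tilde\bY\mapsto\hat\bX$.

The quality of the quantizer is measured by
\[
\delta\triangleq\tfrac12\log(2\pi e d)-\tfrac1n\log\Vol(\Lambda_f)\ge0 .
\]
We call a sequence of nested pairs with $n\to\infty$ \emph{admissible} if $\sigma^2(\Lambda_f)=d$ and $\delta\to0$, that is, if $\Lambda_f$ is good for MSE quantization. These are the conditions placed on $\Lambda_f$ in~\cite{oe}. Nothing is assumed about $\Lambda$. The rate of a sequence is the limit of its rates. As in~\cite{oe}, the decoder \emph{succeeds} if
\begin{equation}
\Pr(\hat\bX\ne\bY)\to0 .\label{eq:success}
\end{equation}
We also consider the weaker requirement that $\hat\bX$ be asymptotically conditionally unbiased with distortion $d$:
\begin{equation}
\limsup\max_k\tfrac1n\EE\|\hat\bx_k-\bx_k\|^2\le d,\qquad
\tfrac1n\EE\big\|\EE[\hat\bX|\bX]-\bX\big\|^2\to0 .\label{eq:unbiased}
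\end{equation}

For a nonsingular $\bA\in\ZZ^{K\times K}$ with rows $\ba_k^T$, let $\bA\Sig\bA^T=\bL\bL^T$ be the Cholesky decomposition, and let $\ell_{kk}$ be the diagonal entries of $\bL$. The rates of~\cite[Theorem 1]{oe} and~\cite{hn} are
\[
\RIF(d)=\min_{\bA}\max_k\tfrac12\log(\ba_k^T\Sig\ba_k),\qquad
\RSIF(d)=\min_{\bA}\max_k\log\ell_{kk}.
\]
The smallest symmetric rate in the Berger--Tung region for additive $\mathcal N(0,d)$ test channels is
\[
\Rs(d)=\max_{\emptyset\ne S\subseteq\{1,\dots,K\}}\frac1{2|S|}\log\frac{|\Sig|}{|\Sig_{S^c}|}.
\]
The term with $S=\{1,\dots,K\}$ is the benchmark $\Rb(d)=\frac1{2K}\log|\Sig|$ of~\cite{oe}.

\begin{definition}[Exact rate]
For a positive definite $\Sig$ and $\bB\in\ZZ^{K\times r}$ of rank $r$, let $\Gam_\bB\triangleq(\bB^T\Sig^{-1}\bB)^{-1}$. Define
\begin{equation}
\mu(\Sig)\triangleq\max_{1\le r\le K}\ \max_{\substack{\bB\in\ZZ^{K\times r}\\ \mathrm{rank}\,\bB=r}}\frac1{2r}\log|\Gam_\bB|,
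\qquad R^\star(d)\triangleq\mu\big(\bI+\tfrac1d\Kx\big).\label{eq:mu}
\end{equation}
\end{definition}

The maximum exists because $|\bB^T\Sig^{-1}\bB|$ is a positive definite quadratic form in the $r\times r$ minors of $\bB$, which are integers. The function $\mu$ is monotone with respect to $\preceq$, and $\mu(t\Sig)=\mu(\Sig)+\frac12\log t$.

In all derivations we rescale so that $d=1$.

\section{Preliminaries}
\label{sec:prelim}

Let $\bY_G$ have i.i.d.\ $\mathcal N(\mathbf 0,\Sig)$ columns. Good quantization noise is close to Gaussian in divergence~\cite{zamir}, and this lets us replace $\bY$ by $\bY_G$.

\begin{lemma}
\label{lem:gauss}
We have $D(\bY\|\bY_G)\le Kn\delta$. For an admissible sequence, events of exponentially small probability under $\bY_G$ therefore have vanishing probability under $\bY$.
\end{lemma}

\begin{proof}
Each row of $\bU$ has entropy $\log\Vol(\Lambda_f)$ and mean squared norm $n$, so its divergence from $\mathcal N(\mathbf 0,\bI)$ is $n\delta$. Adding $\bX$ does not increase divergence. For any set $\mathcal A$, data processing gives $\Pr(\bY\in\mathcal A)\log\frac1{\Pr(\bY_G\in\mathcal A)}\le Kn\delta+1$.
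\end{proof}

\begin{lemma}
\label{lem:clip}
If some decoder satisfies~\eqref{eq:success}, then some decoder satisfies both~\eqref{eq:success} and~\eqref{eq:unbiased}.
\end{lemma}

\begin{proof}
Average $\dist(\bv,\Lambda_f)\le\dist(\bu,\Lambda_f)+\dist(\bv-\bu,\Lambda_f)$ over $\bu\in\mathcal V_f$. This shows that the covering radius of $\Lambda_f$ is at most $2\sqrt n$. Hence $\EE\|\bY\|^4=O(n^2)$, and $\Pr(\|\bY\|^2>cn)\to0$ for some constant $c$. Replace $\hat\bX$ by zero whenever $\|\hat\bX\|^2>cn$. Then~\eqref{eq:success} still holds, and Cauchy--Schwarz gives $\EE\|\hat\bX-\bY\|^2=o(n)$. Finally, $\bY$ is conditionally unbiased with distortion $d$.
\end{proof}

For a lattice $L$ and a positive definite $\bC$, let $P_e(L,\bC)$ be the least probability of error in guessing $\bg\sim\mathcal N(\mathbf 0,\bC)$ from its coset $\bg+L$. It is attained by the point of the coset that is shortest in the norm $\|\bv\|_\bC^2=\bv^T\bC^{-1}\bv$. It is monotone in $\bC$, since one may add independent Gaussian noise, guess, and subtract the noise again.

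A \emph{Haar lattice} of covolume $V$ is drawn from the unique $\mathrm{SL}_n(\RR)$-invariant probability measure on lattices of that covolume. We use the mean value theorem of Siegel and Rogers~\cite{siegel,rogers}. For $1\le r<n$ and a Borel set $\mathcal A\subseteq\RR^{r\times n}$, it states that
\begin{equation}
\EE\,\big|\{\bZ\in\Lambda^r\cap\mathcal A:\ \mathrm{rank}\,\bZ=r\}\big|=\Vol(\mathcal A)/V^r .\label{eq:siegel}
\end{equation}

A lattice is \emph{stable} if it has covolume $1$ and each of its sublattices has covolume at least $1$ within its span. The following known facts are needed only for Theorems~\ref{thm:compare} and~\ref{thm:oneshot}.

\begin{enumerate}
\item[F1)] The dual of a stable lattice is stable. Every lattice $L$ has a chain of primitive sublattices $0=L_0\subset\dots\subset L_m=L$ in which the projection of $L_i$ orthogonally to $L_{i-1}$ is $\alpha_i$ times a stable lattice, with $\alpha_1<\dots<\alpha_m$~\cite{grayson,rsd}.
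\item[F2)] A stable lattice of rank $r$ has covering radius at most $c_0\sqrt r$, for an absolute constant $c_0$. This is proved in~\cite[Section 6]{rsd} under the slicing conjecture, which is now a theorem~\cite{kl}.
\item[F3)] A Haar lattice of covolume $1$ is stable with probability tending to one as its dimension grows~\cite{sw}.
\item[F4)] Let $\Theta_L(\tau)=\sum_{\bv\in L}e^{-\tau\|\bv\|^2}$, and suppose that all sublattices of $L\subset\RR^K$ have covolume at least $1$. Then $\Theta_L(\tau_0)\le3/2$ for $\tau_0=100\pi(\log K+2)^2$, and $\Theta_L(\tau)\le\Theta_{\ZZ^K}(\tau)$ for $\tau\ge(K+2)/2$~\cite{rsd}.
\end{enumerate}

\section{The Exact Rate of Integer-Forcing Source Coding}
\label{sec:exact}

Given $\tilde\bY$, the matrix $\bY$ is known up to an element of $\Lambda^K$. An element of rank $r$ has the form $\bB\bZ$, with $\bB\in\ZZ^{K\times r}$ and $\bZ\in\Lambda^r$. We shall see that each $\bB$ imposes one rate constraint, namely its term in~\eqref{eq:mu}, and that there are no other constraints.

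\subsection{Achievability}

We use the decoder
\begin{equation}
\hat\bX=\mathop{\arg\min}_{\mathbf W\in\tilde\bY+\Lambda^K}\mathrm{tr}\big(\mathbf W^T\Sig^{-1}\mathbf W\big).\label{eq:decoder}
\end{equation}
Identify a matrix with the vector formed by its rows in order. Then $\bY_G$ has covariance $\Sig\otimes\bI_n$, and the error probability of~\eqref{eq:decoder} on $\bY_G$ is $P_e(\Lambda^K,\Sig\otimes\bI_n)$.

The next lemma extends the usual averaging argument~\cite{loeliger}. Part (b) is a block-fading statement of a known kind~\cite{clb}, which we need in Section~\ref{sec:stag}.

\begin{lemma}
\label{lem:good}
For every $R>0$ there is an admissible sequence of rate $R$ for which all of the following are exponentially small:
\begin{enumerate}
\item[(a)] $P_e(\Lambda^K,\Sig\otimes\bI_n)$, for every $K$ and every positive definite $\Sig$ with $\mu(\Sig)<R$;
\item[(b)] $P_e(\Lambda,\mathrm{diag}(v_1,\dots,v_W,v_1,\dots,v_W,\dots))$, for every $W$ and all $v_1,\dots,v_W>0$ with $\frac1{2W}\sum_w\log v_w<R$.
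\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_f$ be a Haar lattice of covolume $V_f=(2\pi e)^{n/2}$, and let $\Lambda$ be uniform among its sublattices of index $\lceil2^{nR}\rceil$. The law of $\Lambda$ is $\mathrm{SL}_n(\RR)$-invariant. Thus $\Lambda$ is a Haar lattice of covolume $V\ge2^{nR}V_f$.

\emph{Step 1: the fine lattice.} We use a second moment argument, as in~\cite{cdf}. Let $\bu$ be uniform on $\mathcal V_f$, let $\mathcal B$ be a centered ball of volume $vV_f$, and let $N=|\Lambda_f\cap(\bu+\mathcal B)|$. Then $\EE N=v$, and by~\eqref{eq:siegel}
\[
\EE N^2=V_f^{-1}\,\EE\sum_{\bz\in\Lambda_f}\Vol\big(\mathcal B\cap(\mathcal B+\bz)\big)=v+v^2 .
\]
Chebyshev's inequality gives $\Pr(N=0)\le1/v$. If $\rho_n$ is the radius of a ball of volume $V_f$, this reads $\Pr(\|\bu\|^2>t\rho_n^2)\le t^{-n/2}$. Integrating over $t$, we get
\[
\EE\,\sigma^2(\Lambda_f)\le\rho_n^2/(n-2)=1+o(1).
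\]
The maximum entropy bound gives $\sigma^2(\Lambda_f)\ge1$ always. By Markov's inequality there is an event $\mathcal G_n$, of probability at least $1/2$, on which $\sigma^2(\Lambda_f)\le1+o(1)$.

\emph{Step 2: finitely many error patterns.} Fix one instance of (a) or (b), with $K=1$ in case (b). Call its covariance $\bC$ and let $\bg\sim\mathcal N(\mathbf 0,\bC)$. An error requires a nonzero $\bE\in\Lambda^K$ with $\|\bg-\bE\|_\bC\le\|\bg\|_\bC$.

Discard the event $\|\bg\|_\bC^2>2Kn$, whose probability is exponentially small. Discard also the event that $\Lambda$ has a nonzero vector shorter than $\sqrt n/2$, whose probability is at most $2^{-n}$ by~\eqref{eq:siegel}. The rows of $\bE$ then have length at most $c\sqrt n$, with $c$ independent of $n$.

These rows generate a sublattice of $\Lambda$ of some rank $r\le K$. By Hermite reduction it has a basis $\bz_1,\dots,\bz_r$ such that $\prod_i\|\bz_i\|$ is at most $2^{r^2}$ times its covolume. The distance of each $\bz_i$ from the span of the others is then at least $2^{-r^2}\|\bz_i\|\ge2^{-r^2-1}\sqrt n$. Consequently $\bE=\bB\bZ$, where $\bZ\in\Lambda^r$ has rank $r$ and $\bB$ is an integer matrix of rank $r$ with entries at most $2^{K^2+1}c$ in absolute value. The set of such $\bB$ is finite and does not depend on $n$.

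\emph{Step 3: one error pattern.} Fix $\bB$ and put $\bG=(\bB\otimes\bI_n)^T\bC^{-1}(\bB\otimes\bI_n)$. In case (a), $|\bG|^{-1/2}=|\Gam_\bB|^{n/2}$. In case (b), $\bB$ is a nonzero integer and $|\bG|^{-1/2}\le|\bC|^{1/2}$. In both cases $|\bG|^{-1/2}\le2^{rn(R-\eta)}$ for some $\eta>0$ and all large $n$.

Let $\chi$ be the squared length of the orthogonal projection of $\bg$ onto $\{\bB\bZ:\bZ\in\RR^{r\times n}\}$, in the geometry of $\|\cdot\|_\bC$. It is chi-squared with $rn$ degrees of freedom, so $\chi\le2^\eta rn$ except with exponentially small probability. The set of $\bZ$ with $\|\bg-\bB\bZ\|_\bC\le\|\bg\|_\bC$ is an ellipsoid. Its volume is $|\bG|^{-1/2}$ times that of an $rn$-dimensional ball of radius $\sqrt\chi$, and so is at most
\[
\Big(\frac{2\pi e\chi}{rn}\Big)^{rn/2}|\bG|^{-1/2}\le 2^{-\eta rn/2}\,V^r .
\]
Since $\bg$ is independent of $\Lambda$, \eqref{eq:siegel} shows that this ellipsoid contains a rank $r$ point of $\Lambda^r$ with probability at most $2^{-\eta rn/2}$. Summing over $\bB$, we find that $\EE\,P_e(\Lambda^K,\bC)$ is exponentially small.

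\emph{Step 4: one sequence for all instances.} For each $n$, draw the pair conditioned on $\mathcal G_n$. This at most doubles $\EE P_e$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $P_e$ is exponentially small for each of the countably many instances with rational data. Fix such a realization, and divide both lattices by $\sigma_n=\sigma(\Lambda_f)$. As $\sigma_n\to1$, the resulting sequence is admissible and has rate $R$.

Given any $\Sig$ with $\mu(\Sig)<R$, choose $t>1$ and a rational $\Sig'$ with $t\Sig\preceq\Sig'\preceq t^2\Sig$ and $\mu(t^2\Sig)<R$. Dividing the lattice by $\sigma_n$ is equivalent to replacing $\Sig$ by $\sigma_n^2\Sig$, and $\sigma_n^2\Sig\preceq\Sig'$ for large $n$. Monotonicity of $P_e$ gives (a). Rounding the $v_w$ up gives (b) in the same way.
\end{proof}

\subsection{Converse}

Fix $\bB\in\ZZ^{K\times r}$ of rank $r$, and write
\begin{equation}
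\bY=\bB\bZ+\bY^\perp,\qquad\bZ\triangleq\Gam_\bB\bB^T\Sig^{-1}\bY .\label{eq:split}
\end{equation}
When $\bY$ is replaced by $\bY_G$, the two parts are uncorrelated and hence independent, and $\bZ$ has i.i.d.\ $\mathcal N(\mathbf 0,\Gam_\bB)$ columns.

\begin{lemma}
\label{lem:converse}
For every admissible sequence of rate $R<\frac1{2r}\log|\Gam_\bB|$ and every decoder, $\Pr(\hat\bX=\bY)\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gauss} it is enough to show that the decoder recovers $\bY_G$ with exponentially small probability. Condition on $\bY^\perp$. Two values of $\bZ$ that differ by a nonzero element of $\Lambda^r$ give the same $\tilde\bY$ and different $\bY$, so at most one of them is decoded correctly. The correctly decoded values therefore form a set of volume at most
\[
\Vol(\Lambda)^r\le(2\pi e)^{rn/2}\,2^{rn(R+o(1))}.
\]
The density of $\bZ$ is $|2\pi\Gam_\bB|^{-n/2}e^{-\chi/2}$, where $\chi=\mathrm{tr}(\bZ^T\Gam_\bB^{-1}\bZ)$ is chi-squared with $rn$ degrees of freedom. The probability of correct decoding is thus at most
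\[
\Pr\big(\chi<(1-\eta)rn\big)+e^{\eta rn/2}\,2^{rn(R+o(1))}\,|\Gam_\bB|^{-n/2}.
\]
For small $\eta>0$ both terms are exponentially small.
\end{proof}

Lemmas~\ref{lem:gauss}--\ref{lem:converse} together prove the main result.

\begin{theorem}[Exact rate of IF source coding]
\label{thm:exact}
Let $d>0$ and $R>0$.
\begin{enumerate}
\item[(a)] There is an admissible sequence of rate $R$, depending only on $R$ and $d$, such that~\eqref{eq:success} and~\eqref{eq:unbiased} can be met for every $K$ and every $\Kx$ with $R^\star(d)<R$.
\item[(b)] If $R<R^\star(d)$, then $\Pr(\hat\bX\ne\bY)\to1$ for every admissible sequence of rate $R$ and every decoder.
\end{enumerate}
\end{theorem}

For nonsingular sources, the converse does not depend on asking for $\bY$ exactly. At small distortion, it does not depend on the quantizer being good.

\begin{proposition}
\label{prop:robust}
Suppose that the smallest eigenvalue $\lambda$ of $\Kx$ is positive. Consider a sequence of nested pairs of rate $R$ with $\sigma^2(\Lambda_f)=d$. Then $R\ge R^\star(d)$ in each of the following cases:
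\begin{enumerate}
\item[(i)] the sequence is admissible and some decoder satisfies~\eqref{eq:unbiased};
\item[(ii)] $(K-1)d<\lambda$ and some decoder satisfies~\eqref{eq:success}.
\end{enumerate}
\end{proposition}

\begin{proof}
The proof is given in the Appendix.
\end{proof}

\subsection{Comparison with earlier rates}

Let $\mathcal L$ be the lattice $\ZZ^K$ with the quadratic form $\Sig$, so that $2^{\RIF}$ is its largest successive minimum. Its dual $\mathcal L^*$ is $\ZZ^K$ with the form $\Sig^{-1}$. The sublattice of $\mathcal L^*$ with basis $\bB$ has covolume $|\Gam_\bB|^{-1/2}$.

\begin{theorem}[Size of the improvement]
\label{thm:compare}
There is an absolute constant $c$ such that, for all $K$, $\Kx$ and $d$,
\[
\Rb\le\Rs\le R^\star\le\RSIF\le\RIF\le R^\star+\tfrac12\log K+c .
\]
Equality $R^\star=\Rb$ holds if and only if $\mathcal L$ is a multiple of a stable lattice. If $\mathcal L$ is a multiple of a Haar lattice, then with probability tending to one as $K\to\infty$,
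\[
R^\star=\Rb\qquad\text{and}\qquad\RSIF\ge R^\star+\tfrac12\log\frac K{2\pi e}-o(1).
\]
\end{theorem}

\begin{proof}
If $\bB$ consists of the columns of $\bI$ indexed by $S$, then $|\Gam_\bB|=|\Sig|/|\Sig_{S^c}|$. This gives the first two inequalities. The fourth follows from $\ell_{kk}^2\le\ba_k^T\Sig\ba_k$.

For the third, fix $\bA$ and $\bB$, and put $\bM=\bL^{-1}\bA\bB$, so that $\bB^T\Sig^{-1}\bB=\bM^T\bM$. Let $S$ index the $r$ rows of $\bA\bB$ that are not in the span of the preceding rows. For $k\in S$, row $k$ of $\bM$ is $\ell_{kk}^{-1}$ times row $k$ of $\bA\bB$, plus a combination of earlier rows of $\bA\bB$ indexed by $S$. The minor of $\bM$ on $S$ is therefore a nonzero integer times $\prod_{k\in S}\ell_{kk}^{-1}$. By the Cauchy--Binet formula, $|\Gam_\bB|\le\prod_{k\in S}\ell_{kk}^2$.

For the last inequality apply F1 to $\mathcal L$. The dual of the last projected lattice is a sublattice of $\mathcal L^*$, so $\alpha_m\le2^{R^\star}$. Rounding successively along the chain shows that the squared covering radius of $\mathcal L$ is at most the sum of those of the projected lattices. By F2 this sum is at most $c_0^2K2^{2R^\star}$. The largest successive minimum of a lattice is at most twice its covering radius, so we may take $c=\log(2c_0)$.

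By~\eqref{eq:mu}, $R^\star=\Rb$ says exactly that $\mathcal L^*$ is a multiple of a stable lattice, which by F1 is equivalent to the same property of $\mathcal L$.

Finally, the differences between the rates are invariant under scaling of $\Sig$, so let $\mathcal L$ be a Haar lattice of covolume $1$. By F3, $R^\star=\Rb=0$ with probability tending to one. By~\eqref{eq:siegel}, $\mathcal L$ has a nonzero vector shorter than $(1-\eta)\sqrt{K/(2\pi e)}$ with probability at most $(1-\eta)^K$. Take $\eta=K^{-1/2}$, and note that $\ell_{11}$ is the length of a nonzero vector of $\mathcal L$.
\end{proof}

\section{Staggered Encoders}
\label{sec:stag}

The constraints in~\eqref{eq:mu} that go beyond the Berger--Tung constraints arise because the same vector of $\Lambda$ can be added to simultaneous samples of several sources. This suggests offsetting the encoders in time.

We say that the encoders are \emph{staggered} if encoder $k$ cyclically delays $\bx_k$ by $k$ samples before encoding it. Nothing else changes, and all encoders still use one codebook. We now write $\bY$ for the quantized signals with the delays undone. Lemmas~\ref{lem:gauss} and~\ref{lem:clip} remain valid, because the coordinates of each row of $\bU$ are merely permuted.

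\subsection{The codebook}

Fix $K$, $R>0$ and $\epsilon>0$. Choose an integer $W>K^3R/\epsilon$, put $\kappa=\lceil2^{KR}\rceil$, and choose a prime $T>2KW$ with $(2KW/T)\log\kappa<\epsilon/2$. Let $\Lambda^0\subseteq\Lambda_f^0\subset\RR^m$, $m\to\infty$, be the sequence of Lemma~\ref{lem:good} of rate $R+\epsilon/2$. Let $w_0,w_1,\dots$ run periodically through $1,\dots,W$.

The block length is $n=mT$. For $0\le i<m$ and $0\le s<T$, assign position $iT+s$ to the \emph{group} numbered $w_is\bmod T$. Since $T$ is prime, each group $j\in\{0,\dots,T-1\}$ contains exactly one position for each $i$, and we order its positions by $i$. Group $j$ is \emph{regular} if $KW\le j<T-KW$. The other $2KW$ groups are \emph{seeds}.

The fine lattice is the direct sum of one copy of $\Lambda_f^0$ on each group. The coarse lattice is the direct sum of $\Lambda^0$ on each regular group and $\kappa\Lambda^0$ on each seed. This sequence is admissible, has rate less than $R+\epsilon$, and does not depend on $\Kx$.

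Suppose that position $iT+s$ lies in a regular group $j$. Then $K\le s\le T-K$. Indeed, $s<K$ would give $j=w_is<KW$, and $s>T-K$ would give $j=T-w_i(T-s)>T-KW$. Consider the sample that encoder $k$ places at this position. Encoder $l$ places its simultaneous sample at position $iT+s+l-k$, and $0\le s+l-k<T$. That position therefore belongs to group
\begin{equation}
j+(l-k)w_i\in\{0,\dots,T-1\}.\label{eq:slope}
\end{equation}

\subsection{The decoder}

Let $\Kx$ satisfy $\Rs(d)\le R$. Since $\Sig\succeq\bI$, every diagonal entry of $\Sig$ is at most $|\Sig|\le2^{2KR}$. We analyze the decoder on $\bY_G$.

The decoder first recovers the seeds of all encoders. Each seed is a white Gaussian vector with variance at most $\kappa^2$, known modulo $\kappa\Lambda^0$. By Lemma~\ref{lem:good}(b), the error probability is exponentially small.

It then recovers the remaining groups one at a time. At a given stage, let $S\neq\emptyset$ be the set of encoders with groups still to be decoded. For $k\in S$, let $j_k$ be the smallest undecoded group of encoder $k$. For $1\le w\le W$ define
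\[
N_k(w)\triangleq S^c\cup\{l\in S:\ j_l-lw>j_k-kw\}.
\]
By~\eqref{eq:slope}, the samples simultaneous with coordinate $i$ of group $j_k$ of encoder $k$ are already known for all encoders in $N_k(w_i)$. Let $v_k(w)$ be the conditional variance of component $k$ of an $\mathcal N(\mathbf 0,\Sig)$ vector given the components in $N_k(w)$. Subtracting the linear prediction from each coordinate of the group leaves a vector with independent $\mathcal N(0,v_k(w_i))$ entries, which is known modulo $\Lambda^0$. By Lemma~\ref{lem:good}(b), it can be recovered with exponentially small error probability provided that
\begin{equation}
c_k\triangleq\frac1{2W}\sum_{w=1}^W\log v_k(w)<R+\frac\epsilon2 .\label{eq:ready}
\end{equation}

We claim that some $k\in S$ always satisfies~\eqref{eq:ready}. Two of the numbers $j_k-kw$, $k\in S$, coincide for at most one $w$. Hence they are all distinct except for at most $K^2/2$ values of $w$. When they are distinct, list $S$ in decreasing order of $j_k-kw$. Then $N_k(w)$ consists of $S^c$ and the predecessors of $k$, and the chain rule gives
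\[
\prod_{k\in S}v_k(w)=\frac{|\Sig|}{|\Sig_{S^c}|}\le2^{2|S|R}.
\]
For the exceptional $w$ we use $v_k(w)\le2^{2KR}$. Altogether,
\[
\frac1{|S|}\sum_{k\in S}c_k\le R+\frac{K^3R}{2W}<R+\frac\epsilon2 ,
\]
which proves the claim.

The decoder thus finishes after $KT$ steps, in an order that depends on $\Sig$ but not on the data or on $m$. A union bound over the first erroneous step shows that its error probability on $\bY_G$ is exponentially small. By Lemma~\ref{lem:gauss} it succeeds on $\bY$.

For a converse, repeat the proof of Lemma~\ref{lem:converse} with $\bB$ formed by the columns of $\bI$ indexed by a set $S$. Each row of $\bZ$ is now observed modulo a cyclic shift of $\Lambda$, which has the same covolume as $\Lambda$. The volume bound, and with it the rest of the proof, is unchanged. We have proved the following.

\begin{theorem}[Staggered IF encoders attain the Berger--Tung rate]
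\label{thm:stag}
Let the $K$ encoders be staggered, and let $d,R,\epsilon>0$.
\begin{enumerate}
\item[(a)] There is an admissible sequence of rate less than $R+\epsilon$ such that~\eqref{eq:success} and~\eqref{eq:unbiased} can be met for every $\Kx$ with $\Rs(d)\le R$. The decoder recovers $\bY$ using only linear prediction and coordinate-weighted nearest neighbor searches, each on the signal of a single encoder.
\item[(b)] If $R<\Rs(d)$, then $\Pr(\hat\bX\ne\bY)\to1$ for every admissible sequence of rate $R$ and every decoder.
\end{enumerate}
\end{theorem}

\begin{remark}
The decoder performs $KT$ searches in $\Lambda^0$, as many as the IF decoder would perform on this direct sum. The costs are the coordinate weights and a block length $T$ times the dimension of $\Lambda^0$. As with time-sharing, different samples are decoded in different orders. Here, however, the decoder alone chooses these orders.
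\end{remark}

\section{Examples}
\label{sec:examples}

\begin{example}[Two sources of equal variance]
Let $\Sig=t\left[\begin{smallmatrix}1&\rho\\ \rho&1\end{smallmatrix}\right]$, where $0<\rho<1$ and $t(1-\rho)\ge1$. Then
\[
\ba^T\Sig\ba=t\big[(1-\rho)(a_1^2+a_2^2)+\rho(a_1+a_2)^2\big].
\]
The squared successive minima of $\mathcal L$ are $t\min\{1,2(1-\rho)\}$ and $t$. Also $\bb^T\Sig^{-1}\bb=\ba^T\Sig\ba/|\Sig|$ for $\ba=(b_2,-b_1)^T$. It follows that
\[
\RIF=\tfrac12\log t,\qquad
R^\star=\tfrac12\log\Big(t\max\Big\{\sqrt{1-\rho^2},\frac{1+\rho}2\Big\}\Big),\qquad
\Rs=\Rb=\tfrac12\log\big(t\sqrt{1-\rho^2}\big).
\]
IF gains nothing from the correlation, and for $\rho\le1/2$ neither does successive IF. The same encoders nevertheless attain the benchmark exactly when $\rho\le3/5$. As $\rho\to1$ their loss grows without bound, and an offset of one sample removes it.
\end{example}

\begin{example}[Unimodular covariances]
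Let $\Sig=t\bG$ with $t$ large, where $\bG$ is a Gram matrix of the $E_8$ lattice ($K=8$) or of the Leech lattice ($K=24$). Since $\bG^{-1}$ is an integer matrix of determinant $1$, we have $R^\star=\Rb=\frac12\log t$. The minimal squared norms of these lattices are $2$ and $4$. Theorem~\ref{thm:exact} therefore saves at least half a bit and one bit per encoder, respectively, over both IF and successive IF.
\end{example}

\begin{example}[The converse needs a hypothesis on the quantizer]
\label{ex:scalar}
Let $d=1$, $x_1=Ms$ and $x_2=\dots=x_K=s$, where $s\sim\mathcal N(0,1)$. Taking $\bB$ to be the first column of $\bI$ gives $R^\star\ge\frac12\log(1+M^2/K)$.

Now use $\Lambda_f=\sqrt{12}\,\ZZ^n$, which is not a good quantizer. Its errors are i.i.d.\ uniform, so the midrange of $y_2,\dots,y_K$ estimates $s$ with variance $6/(K(K+1))$. By the entropy formula for dithered quantizers~\cite{zamir}, the entropy of the first quantizer output, given its dither and $y_2,\dots,y_K$, is
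\[
h(y_1|y_2,\dots,y_K)-\log\sqrt{12}\ \le\ R_0\triangleq\frac12\log\Big[\frac{\pi e}6\Big(1+\frac{6M^2}{K(K+1)}\Big)\Big].
\]
Each other output has entropy at most $\frac12\log(\pi e/3)$ given its dither, and this is below $R_0$ for large $M$.

For $R>R_0$, let $\Lambda$ be the kernel of a uniformly random homomorphism $\Lambda_f\to\ZZ/p\ZZ$, where $p$ is a prime of size $2^{nR+O(1)}$. Two distinct typical sequences differ by less than $p$ steps in every coordinate, so they collide with probability $1/p$. The Slepian--Wolf argument then recovers $\by_2,\dots,\by_K$, and after them $\by_1$. As $M\to\infty$ we have $R^\star-R_0\ge\frac12\log\frac{K+1}{\pi e}-o(1)$, which is positive for $K\ge8$. Thus Theorem~\ref{thm:exact}(b) is false for unrestricted fine lattices.
\end{example}

\section{One-Shot Coding Near the Exact Rate}
\label{sec:oneshot}

The rate $R^\star$ also governs the scalar scheme of~\cite{oe}, in which $n=1$, $\Lambda_f=\sqrt{12d}\,\ZZ$ and $\Lambda=2^R\Lambda_f$. The decoder~\eqref{eq:decoder} is now a single search in dimension $K$.

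With $d=1$ and $\beta=2^R\sqrt{12}$, an error requires a nonzero $\bb\in\ZZ^K$ such that
\[
\bb^T\Sig^{-1}\by\ge\tfrac\beta2\,\bb^T\Sig^{-1}\bb .
\]
The inequality $\sinh(x)/x\le e^{x^2/6}$ gives $\EE e^{\bv^T\by}\le e^{\bv^T\Sig\bv/2}$ for all $\bv$. By the Chernoff bound, the event above has probability at most $\exp(-\frac322^{2R}\,\bb^T\Sig^{-1}\bb)$.

Put $\tau=\frac322^{2(R-R^\star)}$ and $L=2^{R^\star}\mathcal L^*$. The union bound shows that the error probability is at most $\Theta_L(\tau)-1$. By~\eqref{eq:mu}, all sublattices of $L$ have covolume at least $1$, so F4 applies. In particular, nonzero vectors of $L$ have length at least $1$, which gives $\Theta_L(\tau)-1\le e^{\tau_0-\tau}(\Theta_L(\tau_0)-1)$ for $\tau\ge\tau_0$. This yields the next theorem.

\begin{theorem}[One-shot coding]
\label{thm:oneshot}
Let $R=R^\star(d)+\Delta$ with $2^R$ an integer, and put $\tau=\frac322^{2\Delta}$. The scalar scheme with decoder~\eqref{eq:decoder} satisfies
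\begin{align*}
\Pr(\hat\bx\ne\by)&\le\Big(\sum_{j\in\ZZ}e^{-\tau j^2}\Big)^K-1&&\text{if }\tau\ge(K+2)/2,\\
\Pr(\hat\bx\ne\by)&\le\tfrac12e^{\tau_0-\tau}&&\text{if }\tau\ge\tau_0=100\pi(\log K+2)^2 .
\end{align*}
\end{theorem}

As $\tau\to\infty$, the first bound is asymptotic to $2Ke^{-\tau}$. This is the bound of~\cite[Theorem 2]{oe}, with the overhead now measured from $R^\star$ in place of $\RIF$. The second bound shows that an overhead of $\log\log K+O(1)$ bits suffices for any fixed error probability.

\section{Summary and Conclusions}

The encoders of IF source coding need exactly the rate $R^\star(d)$. The gap between $\RIF$ and the symmetric Berger--Tung rate thus has two parts. The first is due to the decoder, and its largest value is $\frac12\log K+O(1)$. The second is due to the alignment of the encoders. It is unbounded, and it vanishes when they are offset by one sample each.

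Some questions are not settled here. We do not know whether $R^\star$ can be reached without offsets by a decoder that searches one copy of the coarse lattice at a time. For fine lattices that are not good quantizers, the converse is proved only in the range of Proposition~\ref{prop:robust}(ii), and Example~\ref{ex:scalar} shows that it can fail outside that range. Finally, our converses concern lattice encoders of the stated form, and do not assert that Berger--Tung coding is optimal among all codes.

\appendices
\section{Proof of Proposition~\ref{prop:robust}}

Let $\bB$, of rank $r$, attain the maximum in~\eqref{eq:mu}, and use the decomposition~\eqref{eq:split}. Since $\EE\bZ\bZ^T=n\Gam_\bB$, the chain rule for divergence gives
\[
h(\bZ|\bY^\perp)\ge\tfrac n2\log|2\pi e\Gam_\bB|-D(\bY\|\bY_G).
\]
The pair $([\bZ]\Mod,\bY^\perp)$ determines $\tilde\bY$, and $\bY$ determines $\bZ$. Therefore
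\[
h(\bZ|\bY^\perp)=h([\bZ]\Mod\,|\,\bY^\perp)+H(\bZ\,|\,[\bZ]\Mod,\bY^\perp)\le r\log\Vol(\Lambda)+H(\bY|\tilde\bY).
\]
If $R_n$ is the rate of the pair in dimension $n$, then $\log\Vol(\Lambda)=nR_n+\frac n2\log(2\pi e)-n\delta$. Combining these relations,
\begin{equation}
r(R_n-R^\star)\ge r\delta-\tfrac1nD(\bY\|\bY_G)-\tfrac1nH(\bY|\tilde\bY).\label{eq:master}
\end{equation}

\emph{Case (i).} By Lemma~\ref{lem:gauss} and~\eqref{eq:master}, it suffices to show that $H(\bY|\tilde\bY)=o(n)$ along a subsequence. For $\bN\succeq\mathbf 0$ write
\[
\bM(\bN)\triangleq\Kx-\Kx(\Kx+\bN)^{-1}\Kx .
\]
Let $\bM_n=\frac1n\EE(\bX-\EE[\bX|\bY])(\bX-\EE[\bX|\bY])^T$. Define $\tilde\bM_n$ in the same way with $\tilde\bY$ in place of $\bY$, so that $\bM_n\preceq\tilde\bM_n$.

Linear estimation gives $\bM_n\preceq\bM(\bI)$. The identity $h(\bX|\bY)=h(\bX)+h(\bU)-h(\bY)$ and the maximum entropy bound give
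\begin{equation}
\tfrac n2\log|2\pi e\bM_n|\ge h(\bX|\bY)\ge\tfrac n2\log|2\pi e\bM(\bI)|-Kn\delta .\label{eq:hxy}
\end{equation}
As $\bM(\bI)$ is positive definite and $\delta\to0$, these two facts force $\bM_n\to\bM(\bI)$.

Pass to a subsequence on which $\frac1n\EE(\hat\bX-\bX)(\hat\bX-\bX)^T$ converges to some $\bN$. By~\eqref{eq:unbiased}, the diagonal entries of $\bN$ are at most $1$, and $\frac1n\EE(\hat\bX-\bX)\bX^T\to\mathbf 0$. The estimator $\Kx(\Kx+\bN)^{-1}\hat\bX$ then shows that
\[
\bM_n\preceq\tilde\bM_n\preceq\bM(\bN)+o(1).
\]
Hence $\bM(\bI)\preceq\bM(\bN)$. Since $\Kx$ is invertible, this means $\bN\succeq\bI$, and the bound on the diagonal forces $\bN=\bI$. Thus $\tilde\bM_n\to\bM(\bI)$.

The matrix $\bY$ is a function of $\bX$ and the dithers, and the dithers are functions of $\tilde\bY$. Using~\eqref{eq:hxy}, we conclude that
\[
H(\bY|\tilde\bY)=I(\bX;\bY|\tilde\bY)=h(\bX|\tilde\bY)-h(\bX|\bY)\le\frac n2\log\frac{|\tilde\bM_n|}{|\bM(\bI)|}+Kn\delta=o(n).
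\]

\emph{Case (ii).} Now $\delta$ need not be small, or even bounded. Write $\bX=\bX_0+\bX_1$ with independent Gaussian terms, where $\bX_1$ has i.i.d.\ $\mathcal N(0,\lambda)$ entries. Data processing, the entropy power inequality and concavity of the logarithm give, in turn,
\[
D(\bY\|\bY_G)\le\frac{Kn}2\log\big(2\pi e(1+\lambda)\big)-h(\bX_1+\bU)
\le\frac{Kn}2\log\frac{1+\lambda}{2^{-2\delta}+\lambda}\le\frac{Kn\delta}{1+\lambda}.
\]

Let $p_n\to0$ be the error probability, and let $\bQ\in\Lambda_f^K$ be the matrix of quantizer outputs. If $p_n=0$ then $H(\bY|\tilde\bY)=0$. Otherwise $\EE[\|\bQ\|^2\,|\,\text{error}]\le cKn/p_n$ for a constant $c$. For an independent $\bU'$ uniform on $\mathcal V_f^K$,
\[
H(\bQ\,|\,\text{error})=h(\bQ+\bU'\,|\,\text{error})-K\log\Vol(\Lambda_f)\le\tfrac{Kn}2\log(1+c/p_n)+Kn\delta .
\]
Hence $H(\bY|\tilde\bY)\le1+p_nH(\bQ\,|\,\text{error})\le Kp_nn\delta+o(n)$. Substituting in~\eqref{eq:master},
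\[
r(R_n-R^\star)\ge\delta\Big(r-\frac K{1+\lambda}-Kp_n\Big)-o(1).
\]
Since $\lambda>K-1$, the factor multiplying $\delta$ is eventually positive, and so $R\ge R^\star$. \ \rule{0.5em}{0.5em}

\end{document}
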